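\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}
\newcommand{\A}{\mathbb A}
\newcommand{\Y}{\mathbb Y}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Berk--Nash Cyclical Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I characterize the long-run behavior of Bayesian players who may hold misspecified models, use all their data, and optimize exactly. Games are finite, and models are identified and satisfy a richness condition. For a generic prior, in the sense of Baire category, the limit set of empirical play is almost surely \emph{cyclically stable}: under best responses to best-fitting models, its points lead to one another and to nothing else. Across all full-support priors, the possible outcomes are exactly the limits of approximate best-response cycles, and each can occur with probability arbitrarily close to one. Both results sharpen Berk--Nash rationalizability, and they give necessary and sufficient conditions for convergence. Richness follows from a rank condition. Any identified game can be made rich by adding correctly specified uncertainty about an arbitrarily small payoff term.
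\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A Bayesian with a misspecified model learns from data that her own actions generate. If her behavior settles down, it settles at a Berk--Nash equilibrium (Esponda and Pouzo 2016). It need not settle, and Esponda and Pouzo (2025, henceforth EP25) bound what can happen instead: every action that recurs is Berk--Nash rationalizable. They also show that the bound is attained if players can choose which observations to use and can make vanishing mistakes. This leaves open the case found in most applications, that of a learner who uses all her data and optimizes exactly. Which rationalizable behaviors can she display, and which should one expect?

The answers depend on the order in which evidence accumulates. Rationalizability lets any distribution over surviving actions justify an action. With complete memory, the relevant distribution is the empirical one, and it moves only by small steps toward profiles that are currently optimal. Say that one distribution \emph{reaches} another if such steps, with arbitrarily small optimization errors, lead from the first to the second. A set of distributions is \emph{cyclically stable} if its points reach one another and reach nothing else. This adapts a notion of Gilboa and Matsui (1991). A set is \emph{cyclically justified} if closed sequences of such steps approximate it. Neither definition involves priors or sampling noise.

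The main result, Theorem~\ref{thm:generic}, says what to expect. For a generic prior, the set of limit points of the empirical distribution is almost surely a cyclically stable set, and the actions played infinitely often are exactly those that are optimal somewhere on that set. Learning therefore leaves every set that has an exit, however complicated, and fills out the set in which it ends. No monotonicity, hyperbolicity, or finiteness of the set of equilibria is required. Conversely, each cyclically stable set keeps play nearby with high probability for an open set of priors.

Theorem~\ref{thm:all} says what is possible. As the full-support prior varies, the outcomes that occur with positive probability are exactly the cyclically justified ones. Each of them, including every unstable equilibrium, occurs with probability near one for some prior. This is a converse for the standard learner, with no sample selection and no mistakes.

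Both theorems assume identification, as does the converse in EP25, and a richness condition. Richness asks that near each best-fitting model there be models that fit slightly worse and slightly favor any given action. It holds generically when players treat consequences as exogenous and there are enough consequences. It also holds in every identified game once players are uncertain about one small payoff term that they model correctly. That addition leaves best-fitting behavior unchanged.

The proofs use the prior as a clock. I arrange nearly best-fitting models in layers, so that later layers fit better but carry less prior weight, and layer $s$ dominates the posterior at about date $s$. Beliefs still concentrate as Berk (1966) requires. At each date, however, they give a small advantage to an action chosen in advance. For Theorem~\ref{thm:generic}, I attach such layers to an arbitrary prior and use them to try every exit in turn.

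Two examples illustrate the results. In the first, four actions are rationalizable, three can recur under some prior, and two can recur under generic priors. In the second, self-reinforcing misspecification leads generic priors to a pure equilibrium, whatever the dimension of the model.

The closest work besides EP25 is Esponda, Pouzo, and Yamamoto (2021). Building on Bena\"im, Hofbauer, and Sorin (2005), they approximate a single agent's action frequencies by a differential inclusion. The necessity of cyclical justification (Proposition~\ref{prop:necessary}) is essentially a restatement of that approach. What is new here is sufficiency under exact optimization and the selection made by generic priors. Earlier exact characterizations concern two-state problems (Fudenberg, Romanyuk, and Strack 2017; Bohren and Hauser 2021) or convergence to a single action (Fudenberg, Lanzani, and Strack 2021; Jin 2026). Heidhues, K\H{o}szegi, and Strack (2018, 2021) and Frick, Iijima, and Ishii (2023) give sufficient conditions for convergence.

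Several ingredients have precedents. Sustaining a target path through vanishing mistakes is due to Fudenberg and Kreps (1993). Bena\"im and Hirsch (1996) show that every internally chain transitive set of a flow is the limit set of some asymptotically exact trajectory. Noguchi (2015) designs priors to obtain approximate equilibrium in repeated games, and Fudenberg and He (2026) give examples in which full support is too weak a restriction for patient learners. Freedman (1965) studied Baire-generic priors, and the use of genericity as a robustness test resembles Weinstein and Yildiz (2007). Section~\ref{sec:ext} discusses related results on dynamical systems and the limits of the analysis.

\section{Solution Concept}

\subsection{Primitives}

The set of players $I$ is finite and may be a singleton. Player $i$ has a finite action set $\A^i$ and a finite set of consequences $\Y^i$, and $\A=\prod_i\A^i$. When profile $a$ is played, her consequence has distribution $q^i(\cdot\mid a)$ and her payoff is $\pi^i(a^i,y^i)$. Consequences may be correlated across players. She entertains models $q^i_\theta(\cdot\mid a)$, $\theta\in\Theta^i$, which need not include the truth. Distances in $\Delta\A$ are measured in the $\ell^1$ norm, and $\delta_a$ is the point mass at $a$.

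\begin{assumption}[Regularity]\label{as:reg}
Each $\Theta^i$ is a nonempty compact subset of a Euclidean space. All probabilities $q^i(y\mid a)$ and $q^i_\theta(y\mid a)$ are positive, and the latter are continuous in $\theta$.
\end{assumption}

\subsection{Optimality and Best-Fitting Models}

Let $U^i(x,a^{-i},\theta)=\sum_y\pi^i(x,y)q^i_\theta(y\mid x,a^{-i})$ be the expected payoff of $x\in\A^i$, and let
\[
K^i(\theta,a)=\sum_y q^i(y\mid a)\log\frac{q^i(y\mid a)}{q^i_\theta(y\mid a)}.
\]
Write $U^i(x,\sigma,\theta)$ and $K^i(\theta,\sigma)$ for their averages under $\sigma\in\Delta\A$.

\begin{assumption}[Identification]\label{as:id}
For every $i$ and $\sigma$, $K^i(\cdot,\sigma)$ has a unique minimizer $\theta^i(\sigma)$.
\end{assumption}

Assumptions~\ref{as:reg} and~\ref{as:id} are maintained throughout. They make $\theta^i(\cdot)$ continuous. I call its range the \emph{best-fit set}. Define the \emph{loss} of an action and the set of optimal actions by
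\[
\ell^i(x,\sigma)=\max_{x'}U^i(x',\sigma,\theta^i(\sigma))-U^i(x,\sigma,\theta^i(\sigma)),
\qquad J^i(\sigma)=\{x:\ell^i(x,\sigma)=0\},
\]
and let $\ell(a,\sigma)=\max_i\ell^i(a^i,\sigma)$. In this notation, a product set $S=\prod_iS^i$ is \emph{self-justified} in the sense of EP25 if each $x\in S^i$ lies in $J^i(\sigma)$ for some $\sigma\in\Delta S$. The Berk--Nash rationalizable set is the largest such set.

\subsection{Cyclical Justification and Stability}

An \emph{$\eps$-path} is a finite sequence of \emph{states} $\rho_0,\dots,\rho_p\in\Delta\A$, $p\ge0$, together with profiles $b_k$ and weights $\lambda_k\in(0,1)$, such that for all $k<p$,
\[
\rho_{k+1}=(1-\lambda_k)\rho_k+\lambda_k\delta_{b_k},\qquad \lambda_k\le\eps,\qquad \ell(b_k,\rho_k)\le\eps .
\]
Each step adds a little evidence from a profile that is nearly optimal given the evidence so far. The path is an \emph{$\eps$-cycle} if $p\ge1$ and $\rho_p=\rho_0$. An \emph{outcome} is a pair $(\Lambda,S)$, where $\Lambda\subseteq\Delta\A$ is nonempty and compact and $S=\prod_iS^i\subseteq\A$.

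\begin{definition}
An outcome $(\Lambda,S)$ is \emph{cyclically justified} if, for every $\eps>0$, there is an $\eps$-cycle whose set of states is within Hausdorff distance $\eps$ of $\Lambda$ and in which each player $i$ uses exactly the actions in $S^i$.
\end{definition}

Say that $\sigma$ \emph{reaches} $\sigma'$ if, for every $\eps>0$, some $\eps$-path starts within $\eps$ of $\sigma$ and ends within $\eps$ of $\sigma'$.

\begin{definition}
A nonempty set $\Lambda\subseteq\Delta\A$ is \emph{cyclically stable} if, for every $\sigma\in\Lambda$, the set of states that $\sigma$ reaches is exactly $\Lambda$. Its action set is $S(\Lambda)=\prod_i\bigcup_{\sigma\in\Lambda}J^i(\sigma)$.
\end{definition}

\begin{proposition}[Existence and refinement hierarchy]\label{prop:hier}
Cyclically stable sets exist and are compact. If $\Lambda$ is cyclically stable, then $(\Lambda,S(\Lambda))$ is cyclically justified. If $(\Lambda,S)$ is cyclically justified, then $\Lambda\subseteq\Delta S$ and $S\subseteq S(\Lambda)$, with $S(\Lambda)$ defined by the same formula. In particular, $S$ is self-justified.
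\end{proposition}
\begin{proof}See the Appendix.\end{proof}

If $\Lambda=\{\sigma\}$, the last part says that every profile in the support of $\sigma$ is optimal at $\sigma$. Thus $\sigma$ is a generalized Berk--Nash equilibrium in the sense of EP25.

\section{Learning Foundations for Cyclical Stability}

\subsection{The learning environment}

Play starts at a date $t_0\ge3$ from \emph{initial counts} $N_{t_0}\in\mathbb Z_+^{\A}$ that sum to $t_0$. Let $N_{t+1}=N_t+\delta_{a_t}$ and $\sigma_t=N_t/t$. Player $i$ forecasts her opponents by the marginal of $\sigma_t$. The initial counts are the usual initial weights of fictitious play. They do not affect the limit points of $\sigma_t$ along a given path, and with one player they do not affect behavior.

Player $i$ starts with a prior in $\Delta\Theta^i$. She observes the action profile and her own consequence at each date, and her posterior $\mu^i_t$ follows from Bayes' rule applied to all these observations. At date $t$ she chooses
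\[
a^i_t\in\arg\max_{x\in\A^i}\int U^i(x,\sigma_t,\theta)\,\mu^i_t(d\theta).
\]
Tie-breaking may be random and history dependent. The \emph{realized outcome} $(\Lambda_\infty,S_\infty)$ consists of the set $\Lambda_\infty$ of limit points of $(\sigma_t)$ and the sets $S^i_\infty$ of actions that each player uses infinitely often.

\subsection{Richness}

\begin{assumption}[Richness]\label{as:rich}
There is $\bar\gamma>0$ such that, for every $i$, $\sigma\in\Delta\A$, $\gamma\in(0,\bar\gamma]$, and $u\in[0,\gamma]^{\A^i}$, some model $\theta=\theta^i(\sigma,\gamma,u)\in\Theta^i$ satisfies:
\begin{enumerate}
\item $K^i(\theta,a)=K^i(\theta^i(\sigma),a)+\gamma$ for every $a\in\A$;
\item for each $a^{-i}$, the quantity $U^i(x,a^{-i},\theta)-U^i(x,a^{-i},\theta^i(\sigma))-u(x)$ does not depend on $x$.
\end{enumerate}
\end{assumption}

This model fits every profile worse than $\theta^i(\sigma)$ by $\gamma$, so it is never a best fit. It adds a \emph{bonus} $u(x)$ to each action $x$. The next result gives three ways to verify the assumption, player by player.

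\begin{proposition}[Sufficient conditions for richness]\label{prop:rich}\leavevmode
\begin{enumerate}
\item \emph{Rank.} Suppose the best-fit set lies in the interior of $\Theta^i\subset\mathbb R^d$, where $q^i_\theta$ is continuously differentiable. Fix $a_0$ and $x_0$, and list the functions $K^i(\cdot,a)-K^i(\cdot,a_0)$ for $a\ne a_0$ and $U^i(x,a^{-i},\cdot)-U^i(x_0,a^{-i},\cdot)$ for $x\ne x_0$ and all $a^{-i}$. If $U^i$ does not depend on $a^{-i}$, list one function for each $x\neq x_0$. Richness holds if the list has fewer than $d$ members and their gradients are linearly independent at each point of the best-fit set.
\item \emph{Neglected endogeneity.} Suppose $q^i_\theta(\cdot\mid a)=\theta$, where $\Theta^i=\{\theta\in\Delta\Y^i:\min_y\theta(y)\ge\eta\}$, and all true probabilities exceed $\eta>0$. If $|\Y^i|\ge3|\A|$, identification and richness hold for Lebesgue-almost every $(q^i,\pi^i)$.
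\item \emph{Side uncertainty.} In any identified game and for any $\eta>0$, one can add an independent, correctly modeled signal and a mean-zero payoff term bounded by $\eta$, so that the game becomes rich, remains identified, and has the same loss functions $\ell^i$.
\end{enumerate}
\end{proposition}
\begin{proof}See the Appendix.\end{proof}

\subsection{Limit behavior and cyclical justification}

The necessary condition does not require richness.

\begin{proposition}[Limit behavior is cyclically justified]\label{prop:necessary}
If priors have full support, then $(\Lambda_\infty,S_\infty)$ is almost surely cyclically justified.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:berk} in the Appendix, $\ell(a_t,\sigma_t)\to0$ almost surely. Fix $\eta>0$. From some date on, play is an $\eta$-path with weights $1/(t+1)$, stays within $\eta$ of $\Lambda_\infty$, and uses only profiles in $S_\infty$. Choose later dates $s$ and $s'\ge2s$ with $\|\sigma_{s'}-\sigma_s\|\le\eta$. Take $s'$ so large that play between them comes within $\eta$ of every point of $\Lambda_\infty$ and uses every action in every $S^i_\infty$. The product of the factors $1-1/(t+1)$ over this stretch is $s/s'\le1/2$. Lemma~\ref{lem:paths}(ii) turns the stretch into a cycle while moving its states by at most $2\eta$. Let $\eta\to0$.
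\end{proof}

\subsection{Generic priors}

A subset of a complete metric space is \emph{residual} if it contains a countable intersection of open dense sets. Residual sets are dense. Unless stated otherwise, priors carry the topology of weak convergence.

\begin{theorem}[Generic priors select cyclically stable sets]\label{thm:generic}
Suppose the game is rich.
\begin{enumerate}
\item Fix the initial counts. There is a residual set of prior profiles, all with full support, under which, for every tie-breaking rule,
\[
\PP\bigl(\Lambda_\infty\text{ is cyclically stable and }S_\infty=S(\Lambda_\infty)\bigr)=1 .
\]
The same holds in the space of profiles of prior densities with the $L^1$ metric, relative to any full-support probability measures on the sets $\Theta^i$ that give zero mass to the best-fit sets.
\item Let $\Lambda$ be cyclically stable and let $\eta,\alpha>0$. There are initial counts and a nonempty open set of prior profiles under which, for every tie-breaking rule, $\sigma_t$ stays within $\eta$ of $\Lambda$ forever with probability greater than $1-\alpha$.
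\end{enumerate}
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

To see the idea of part (i), fix a small ball of states and start from any prior. A slight change in the prior hands control, at a late date, to layers of models that pay a small bonus. Finitely many plans suffice to lead to the ball from every state that can reach it. The layers try these plans one after another. Unless nearly all paths have either visited the ball or moved to states that cannot reach it, some plan raises the probability of a visit by a fixed amount. This can happen only finitely often. The resulting property survives further small changes of the prior, and countably many balls suffice.

The delicate point is that models intended for a later plan are already in the prior. They have tiny posterior weight at earlier dates, but they could still break near-ties and move play away from the states that the plan targets. The proof rules this out by randomizing some of the prior weights.

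\subsection{Sustaining cyclically justified outcomes}

\begin{theorem}[Outcomes across all priors]\label{thm:all}
Suppose the game is rich. For an outcome $(\Lambda,S)$, the following are equivalent.
\begin{enumerate}
\item $(\Lambda,S)$ is cyclically justified.
\item For some initial counts, full-support priors, and tie-breaking rule, the realized outcome equals $(\Lambda,S)$ with positive probability.
\item For every $\alpha>0$, there are initial counts and full-support priors under which, for every tie-breaking rule, the realized outcome equals $(\Lambda,S)$ with probability greater than $1-\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

The proof strings together ever finer cycles into a target path whose losses vanish. The prior then pays each target action a bonus that vanishes more slowly than the loss. The players make no mistakes, because the target actions are optimal under their posteriors.

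Proposition~\ref{prop:rich}(iii) gives the theorem a consequence for all identified games, rich or not. No prediction that depends only on the functions $\ell^i$, and is valid for all full-support priors, can exclude a cyclically justified outcome. In particular, a proof that learning avoids an unstable equilibrium must place further restrictions on the prior or the model.

\begin{corollary}[Convergence]\label{cor:conv}
Suppose the game is rich.
\begin{enumerate}
\item $\sigma_t$ converges almost surely for all initial counts, full-support priors, and tie-breaking rules if and only if $\Lambda$ is a singleton in every cyclically justified outcome.
\item If every cyclically stable set is a singleton, then for all initial counts $\sigma_t$ converges almost surely under a residual set of priors. The converse holds if there are finitely many cyclically stable sets.
\end{enumerate}
\end{corollary}
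\begin{proof}
Part (i) follows from Proposition~\ref{prop:necessary} and Theorem~\ref{thm:all}. The first claim in (ii) follows from Theorem~\ref{thm:generic}(i). For the converse, distinct cyclically stable sets are disjoint and compact. If there are finitely many, each has a closed neighborhood that meets no other. By both parts of Theorem~\ref{thm:generic}, each then equals $\Lambda_\infty$ with positive probability, for some initial counts, on a residual subset of a nonempty open set of priors.
\end{proof}

\section{Examples}

\subsection{Effort and neglected feedback}

An agent chooses effort $a\in\{1,2,3,4\}$ and observes $y\in\{0,1\}$. Her payoff is $ay-c(a)$, where successive cost increments are $0.3$, $0.5$, and $0.7$. Success has probability $0.95$ under effort $4$ and $0.2$ otherwise. She believes that it has a fixed probability $\theta\in[0.1,0.9]$. Then
\[
\theta(\sigma)=\min\{0.9,\;0.2+0.75\,\sigma(4)\},
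\]
and the optimal effort rises by one at each of the thresholds $0.3$, $0.5$, and $0.7$.

\paragraph{Three predictions.} All four efforts are Berk--Nash rationalizable. Effort $4$ is optimal exactly when $\sigma(4)\ge2/3$. Along an $\eps$-path with $\eps$ small, a value of $\sigma(4)$ bounded below $2/3$ can only fall, and a value bounded above it can only rise. Hence the only cyclically justified sets of states are $\{\delta_1\}$, $\{\delta_4\}$, and the mixed equilibrium $\{\tfrac13\delta_3+\tfrac23\delta_4\}$. The last reaches $\delta_4$, so only the first two are cyclically stable. Now add side uncertainty as in Proposition~\ref{prop:rich}(iii). Effort $2$ never recurs. Effort $3$ recurs with probability near one under some priors, but with probability zero under generic priors.

\paragraph{The role of richness.} Without side uncertainty, no full-support prior sustains the mixed equilibrium. Suppose effort $4$ is chosen at some date, and that the running frequency of success from then on stays above $0.9$. The likelihood of the new data is then strictly increasing in $\theta$ on $[0.1,0.9]$. The posterior mean therefore stays above $0.7$, and effort $4$ is chosen forever. This event has conditional probability bounded away from zero. By L\'evy's zero--one law, almost every path on which effort $4$ recurs uses it exclusively from some date on. Richness therefore cannot be dropped from Theorem~\ref{thm:all}.

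\subsection{Self-reinforcing misspecification}

Consider one agent with totally ordered actions and a rich model of any dimension. Suppose that $\max J(\sigma)$ is nondecreasing in $\sigma$ under first-order stochastic dominance, so that higher past actions justify higher current ones. This is the feedback at work in the overconfidence model of Heidhues, K\H{o}szegi, and Strack (2018). Suppose also that pure equilibria are strict: $a\in J(\delta_a)$ implies $J(\delta_a)=\{a\}$. Then, for generic priors, the action converges almost surely to a pure Berk--Nash equilibrium.

To see this, let $\Lambda$ be cyclically stable and $\bar a=\max S(\Lambda)$, and choose $\sigma\in\Lambda$ with $\bar a\in J(\sigma)$. Since $\Lambda\subseteq\Delta S(\Lambda)$, every state on the segment from $\sigma$ to $\delta_{\bar a}$ dominates $\sigma$. Thus $\max J\ge\bar a$ on the segment. As long as $\bar a$ remains optimal along the segment, the states are reached from $\sigma$ and so lie in $\Lambda$. Near $\Lambda$ no higher action is optimal, so $\bar a$ remains optimal all the way. Hence $\delta_{\bar a}\in\Lambda$ is a pure equilibrium. Being strict, it reaches no other state, and $\Lambda=\{\delta_{\bar a}\}$. Theorem~\ref{thm:generic} gives the claim.

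\section{Extensions and Related Concepts}\label{sec:ext}

\subsection{Forward-Looking Behavior}

For a single agent, the characterization of $\Lambda_\infty$ in Theorem~\ref{thm:all} holds for any discount factor below one. Necessity carries over because, under identification, the myopic loss of a forward-looking agent vanishes (EP25, Section 5.3). For sufficiency, use the prior constructed in the Appendix. At each date called \emph{clean} there, posterior mass at least $1-e^{-t^{2/3}}$ lies on models under which the target action is best by at least $1/\log(2t)$. Repeating that action forever falls short of the full-information value by $O(e^{-t^{2/3}})$. Any other current action falls short by order $1/\log t$. For large $t_0$ the target action is therefore chosen at clean dates, and the other dates have density zero.

\subsection{Other solution concepts}

Cyclically justified sets are a discrete counterpart of the internally chain transitive sets of stochastic approximation. Cyclically stable sets are a counterpart of the terminal chain components of Conley (1978), which Papadimitriou and Piliouras (2019) propose as a solution concept for games. Gilboa and Matsui (1991) define cyclical stability from a postulated adjustment process in a known game. Theorem~\ref{thm:generic} derives a version of it from Bayesian optimization.

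The usual selection results in stochastic approximation show that noise repels the process from sets with a linearly unstable direction (Pemantle 1990), or that attractors are reached with positive probability (Faure and Roth 2010). Theorem~\ref{thm:generic} needs no condition on how a set is unstable. It is closer in form to the result of Bonatti and Crovisier (2004) that generic orbits of $C^1$-generic diffeomorphisms approach terminal components. Here the game is held fixed, only the prior is generic, and the conclusion holds with probability one.

\subsection{Limits of the analysis}

Genericity in Theorem~\ref{thm:generic} is topological. The theorem makes no claim about any particular prior, and continuous, strictly positive densities form a meager set. For such a prior, it says only that outcomes other than cyclically stable ones can be eliminated by an arbitrarily small change in the prior. The two theorems also do not cover continuous actions or consequences, unidentified models, or models that are not rich. I do not know an exact characterization in those cases.

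\appendix
\section{Appendix}

\subsection{Preliminary results}

Let $\omega$ be a nondecreasing modulus of continuity for all the functions $\ell(a,\cdot)$.

\begin{lemma}[Paths]\label{lem:paths}\leavevmode
\begin{enumerate}
\item Applying the steps of an $\eps$-path from an initial state at distance $\eta$ from $\rho_0$ moves every state by at most $\eta$ and gives an $(\eps+\omega(\eta))$-path. The relation ``reaches'' is reflexive, transitive, and closed.
\item If an $\eps$-path has $\prod_k(1-\lambda_k)\le1/2$ and $\|\rho_p-\rho_0\|\le\eta$, then its steps form an $(\eps+\omega(2\eta))$-cycle whose states are within $2\eta$ of the original ones.
\item If $\Lambda$ is cyclically stable and $\eta>0$, there is $\eps>0$ such that every $\eps$-path starting within $\eps$ of $\Lambda$ stays within $\eta$ of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each step is a contraction. This gives the first claim and allows paths to be joined, which gives transitivity. Reflexivity and closedness are immediate.

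(ii) The steps compose to a map $\rho\mapsto r\rho+(1-r)\tau$, where $r=\prod_k(1-\lambda_k)$ and $\tau\in\Delta\A$ is a weighted average of the $\delta_{b_k}$. Its fixed point $\tau$ satisfies $\|\tau-\rho_0\|=\|\rho_p-\rho_0\|/(1-r)\le2\eta$. Apply (i).

(iii) The set $\Lambda$ is closed by (i). If the claim failed, there would be $1/n$-paths starting within $1/n$ of $\Lambda$ and ending at distance at least $\eta$ from it. Passing to limits, a point of $\Lambda$ would reach a point outside $\Lambda$.
\end{proof}

From now on I omit the player's superscript when one player is being considered. Define the \emph{excess} of a model by
\[
E(\theta,\sigma)=K(\theta,\sigma)-K(\theta(\sigma),\sigma)\ge0,\qquad e(\theta)=\min_\sigma E(\theta,\sigma).
\]
By identification and compactness, $\theta$ is close to $\theta(\sigma)$ whenever $E(\theta,\sigma)$ is small, uniformly in $\sigma$. The best-fit set is $\{e=0\}$. Under richness,
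\begin{equation}\label{eq:shift}
E(\theta(\sigma,\gamma,u),\sigma')=E(\theta(\sigma),\sigma')+\gamma\quad\text{for all }\sigma'.
\end{equation}
Hence $e(\theta(\sigma,\gamma,0))=\gamma$ and $\theta(\sigma,\gamma,0)\to\theta(\sigma)$ as $\gamma\to0$. It follows that $\{e>0\}$ is dense in $\Theta$.

Write the prior as proportional to $\exp\{-t_0K(\theta,\sigma_{t_0})\}\,m(d\theta)$. On probability measures this change of variables preserves supports and is a homeomorphism in both topologies of Theorem~\ref{thm:generic}. I therefore call $m$ the prior, and normalize it only when needed. Let $n_t(a,y)$ and $n_t(a)$ count the actual observations before date $t$. Bayes' rule gives
\begin{equation}\label{eq:post}
\mu_t(d\theta)\propto\exp\{-tE(\theta,\sigma_t)+\xi_t(\theta)\}\,m(d\theta),
\end{equation}
where
\[
\xi_t(\theta)=\sum_{a,y}X_t(a,y)\log\frac{q_\theta(y\mid a)}{q(y\mid a)},\qquad X_t(a,y)=n_t(a,y)-n_t(a)q(y\mid a).
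\]
Each $X_t(a,y)$ is a martingale with increments bounded by one, whatever the action rule. The Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
\PP(|X_t(a,y)|>v)\le2e^{-v^2/(2t)}.
\end{equation}
Call date $t$ \emph{typical} if $|X^i_t(a,y)|\le t^{2/3}$ for all $i,a,y$. At a typical date, $|\xi_t|\le C_0t^{2/3}$ for a constant $C_0$ that depends only on the game. By \eqref{eq:azuma}, the probability that all dates $t\ge T$ are typical tends to one as $T\to\infty$, uniformly over priors, initial counts, and action rules.

\begin{lemma}[Asymptotic beliefs]\label{lem:berk}
Let $\bar m$ be a prior profile whose supports contain the best-fit sets, and let $\eps>0$. There are a neighborhood of $\bar m$ and a date $T$, independent of the initial counts, such that $\ell(a_t,\sigma_t)\le\eps$ at every typical date $t\ge T$, for all priors in the neighborhood.
\end{lemma}
\begin{proof}
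Choose $\eta>0$ so that $E(\theta,\sigma)\le3\eta$ implies $|U(x,\sigma,\theta)-U(x,\sigma,\theta(\sigma))|\le\eps/4$ for all $x$. By compactness, there are finitely many open sets $G$ with $\bar m(G)>0$ such that, for each $\sigma$, $E(\cdot,\sigma)<\eta$ on one of them. The conditions $m(G)>\bar m(G)/2$ define a neighborhood of $\bar m$. On it, \eqref{eq:post} gives
\[
\mu_t\bigl(E(\cdot,\sigma_t)>3\eta\bigr)\le C\exp\{-2\eta t+2C_0t^{2/3}\}
\]
at typical dates, for a constant $C$. For large $t$, each posterior expected payoff is thus within $\eps/2$ of $U(x,\sigma_t,\theta(\sigma_t))$.
\end{proof}

I now construct the layered priors, assuming richness. Fix $\kappa>0$. A \emph{schedule} consists of numbers $g(s)\le\bar\gamma$ and bonuses $u_s\in[0,g(s)]^{\A^i}$, for integers $s\ge t_0$, such that $g(s)-\kappa/\log s$ is nonnegative and nonincreasing. Put
\[
d_s=g(s)-g(s+1),\qquad c(s)=\sum_{v=t_0}^{s-1}v\,d_v,\qquad f_t(s)=t\,g(s)+c(s).
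\]
Let $\Delta_s$ be the set of $\sigma\in\Delta\A$ such that $s\sigma$ has integer entries, so $|\Delta_s|\le(s+1)^{|\A|}$. The \emph{layered measure} of the schedule is
\[
m_0=\sum_{s\ge t_0}e^{-c(s)}\sum_{\sigma\in\Delta_s}\delta_{\theta(\sigma,g(s),u_s)} .
\]
Since $d_s\ge\kappa/((s+1)\log^2(s+1))$, we have $c(s)\ge\kappa(s-t_0)/(2\log^2s)$. The mass of $m_0$ is therefore bounded by a constant that depends only on $\kappa$, $t_0$, and $|\A|$.

Define the \emph{window} $W_t=\{s\ge t_0:|s-t|\le t/\log t\}$. A measure $m_1$ is \emph{negligible at $t$} if
\[
\int e^{-tE(\theta,\sigma)}\,m_1(d\theta)\le\exp\{-f_t(t)-t^{0.7}\}\quad\text{for all }\sigma .
\]

\begin{lemma}[Steering]\label{lem:steer}
There are a date $t_1$ and a function $r(t)\to0$, depending only on the game and $\kappa$, with the following properties. First, $f_t(t)=\min_sf_t(s)$ for every $t\geq t_0$, and
\begin{equation}\label{eq:gap}
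f_t(s)-f_t(t)\ge\max\{s,t\}^{0.9}\qquad\text{if }t\ge t_1\text{ and }s\notin W_t .
\end{equation}
Second, suppose the prior is $m_0+m_1$, the date $t\ge t_1$ is typical, and $m_1$ is negligible at $t$.
\begin{enumerate}
\item If $u_s=0$ for all $s\in W_t$, then $\ell^i(a^i_t,\sigma_t)\le r(t)$.
\item Suppose that for every $s\in W_t$ we have $u_s=\beta_s\one_{x_s}$, with $\beta_s\ge\beta$ and $\ell^i(x_s,\sigma_t)+r(t)<\beta/|\A|$. Then $a^i_t\in\{x_s:s\in W_t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $f_t(s+1)-f_t(s)=(s-t)d_s$, so $f_t$ is minimized at $t$. With $v=\max\{s,t\}$, summing gives
\[
f_t(s)-f_t(t)\ge\frac{\kappa\,|s-t|\,(|s-t|-1)}{2v\log^2v}.
\]
If $s\notin W_t$, then $|s-t|\ge v/(2\log v)$, as one sees by treating $s\le2t$ and $s>2t$ separately. For large $t$ the bound is then at least $\kappa v/(16\log^4v)\ge v^{0.9}$. This proves \eqref{eq:gap}.

By \eqref{eq:shift} and \eqref{eq:post}, the atom of $m_0$ indexed by $(s,\sigma)$ has unnormalized posterior weight $\exp\{-f_t(s)-tE(\theta(\sigma),\sigma_t)\}$, up to a factor between $e^{-C_0t^{2/3}}$ and $e^{C_0t^{2/3}}$. Call the atom \emph{active} if $s\in W_t$ and $E(\theta(\sigma),\sigma_t)\le t^{-1/4}$. Comparing with the atom $(t,\sigma_t)$, the posterior mass of $m_1$ and of the inactive atoms is at most
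\[
e^{2C_0t^{2/3}}\Bigl[e^{-t^{0.7}}+\sum_{s}(s+1)^{|\A|}e^{-\max\{s,t\}^{0.9}}+(2t+1)^{|\A|+1}e^{-t^{3/4}}\Bigr].
\]
For large $t$ this is at most $e^{-t^{2/3}}$. For active atoms, $\theta(\sigma)$ is uniformly close to $\theta(\sigma_t)$. By Assumption~\ref{as:rich}(ii), there is therefore a bound $r(t)\to0$ and an average $\bar u$ of $\{u_s:s\in W_t\}$ such that the posterior expected payoff difference between any $x$ and $x'$ is within $r(t)$ of
\[
U(x,\sigma_t,\theta(\sigma_t))-U(x',\sigma_t,\theta(\sigma_t))+\bar u(x)-\bar u(x').
\]
Choose $r(t)$ so that the same bound holds for each active atom, with its own bonus in place of $\bar u$. Part (i) follows. In part (ii), some $x_s$ has $\bar u(x_s)\ge\beta/|\A|$. It is strictly better than every action outside $\{x_s:s\in W_t\}$, since those actions have $\bar u=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hier}}

By Zorn's lemma and compactness, there is a minimal nonempty compact set that contains every state reached from its points. By Lemma~\ref{lem:paths}(i), the set reached from any one of its points has the same properties, and so equals it. Thus it is cyclically stable. Every cyclically stable set is compact, because the relation is closed.

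Let $\Lambda$ be cyclically stable and fix $\eps>0$. Choose a finite $\eps/2$-net of $\Lambda$ that includes, for each $i$ and $x\in S^i(\Lambda)$, a state at which $x$ is optimal. For small $\eta$, Lemma~\ref{lem:paths}(iii) provides the following $\eta$-paths, each lying within $\eta$ of $\Lambda$. The first starts in $\Lambda$ and uses optimal profiles until $\prod_k(1-\lambda_k)\le1/2$. The others lead from near its end through the net and back to near its start, and include one step for each pair $(i,x)$. The number of pieces does not depend on $\eta$, and the gaps between them are $O(\eta)$. Joining and closing them by Lemma~\ref{lem:paths} moves states by $O(\eta)$. Actions outside $S^i(\Lambda)$ have losses bounded away from zero near $\Lambda$, so they are not used. For small $\eta$ this gives the required $\eps$-cycle.

Finally, let $(\Lambda,S)$ be cyclically justified. Every state of a cycle is a weighted average of its profiles, so $\Lambda\subseteq\Delta S$. Each $x\in S^i$ has loss at most $\eps$ at a state within $\eps$ of $\Lambda$, for every $\eps$. By compactness, $x\in J^i(\sigma)$ for some $\sigma\in\Lambda$. \qed

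\subsection{Proof of Proposition~\ref{prop:rich}}

(i) Let $h(\theta)$ be the vector of listed functions. Near each point of the best-fit set, there are $C^1$ coordinates $(h,v)$ on a compact box, with $v$ of dimension at least one. Finitely many of the concentric half-size boxes cover the best-fit set. Let $\theta(\sigma)=(h,v)$ lie in one of them. Obtain $h'$ from $h$ by adding $u(x)-u(x_0)$ to the payoff coordinates, so that $\|h'-h\|=O(\gamma)$.

The gradient of $K(\cdot,\sigma)$ vanishes at $\theta(\sigma)$ and is uniformly continuous. Hence $E((h',v),\sigma)=o(\gamma)$, uniformly in $\sigma$ and $u$. Moving $v$ to the boundary of the box raises $E$ above a positive constant, by identification. For small $\gamma$, the intermediate value theorem gives $\theta=(h',v')$ with $E(\theta,\sigma)=\gamma$. The difference $K(\theta,a)-K(\theta(\sigma),a)$ does not depend on $a$ and has $\sigma$-average $\gamma$, so it equals $\gamma$.

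(ii) Write $q_a=q(\cdot\mid a)$ and $\pi_x=\pi(x,\cdot)$. The unique best fit is $\theta(\sigma)=\sum_a\sigma(a)q_a$, which is interior to $\Theta$ in the affine hull of $\Delta\Y$. The list in (i) has $|\A|+|\A^i|-2<|\Y|-1$ members. Their gradients are independent if the vectors $\one$, $(q_a-q_{a_0})/\theta(\sigma)$, and $\pi_x-\pi_{x_0}$ are independent in $\mathbb R^{\Y}$, where division is by coordinates. The first $|\A|$ of these have the same span as the vectors $q_a/\theta(\sigma)$. They are independent whenever the $q_a$ are, which holds for almost every $q$.

Fix such a $q$, and suppose $|\A^i|\ge2$, since otherwise nothing remains to be shown. The union of these spans over $\sigma$ is semialgebraic, of dimension at most $2|\A|-1$. Consider the arrays $(\pi_x-\pi_{x_0})_{x\neq x_0}$ that have a nontrivial linear combination in this union. They form a set of dimension at most
\[
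(|\A^i|-2)+(2|\A|-1)+(|\A^i|-2)|\Y|<(|\A^i|-1)|\Y|,
\]
which is therefore null.

(iii) Let the player also observe an independent signal $o$, uniform on the $n=|\A^i|+2$ points of $\A^i\cup\{+,-\}$. She believes that it is independent of her other consequence and has an unknown distribution $p$ with $\min_op(o)\ge1/(2n)$. Add $\eta(\one\{o=x\}-1/n)$ to the payoff of action $x$. Divergences add, so the unique best fit is $\theta(\sigma)$ together with the uniform $p$, and the losses are unchanged.

Given a small $\gamma$ and $u$, set $p(x)=1/n+u(x)/\eta$ for $x\in\A^i$. This produces the bonus $u$. Splitting the remaining mass equally between $+$ and $-$ gives a divergence of $O(\gamma^2)$. Lowering $p(-)$ to $1/(2n)$ gives a divergence bounded away from zero. Some intermediate split gives exactly $\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}

Steps 1--6 prove part (i), and Step 7 proves part (ii).

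\step{Step 1: Reduce the claim to countably many tasks.} A \emph{task} is a triple $(B,j,x)$, where $B\subseteq\Delta\A$ is an open ball with rational center and radius, $j\in I$, and $x\in\A^j$. It is \emph{performed} at $t$ if $a^j_t=x$ and $\sigma_t$ lies in the concentric ball of twice the radius. It is \emph{available} if some $\sigma\in\Lambda_\infty$ reaches some $\sigma'\in B$ with $x\in J^j(\sigma')$.

For a given task, let $D_n$ be the event that it is available but is not performed at any $t\ge n$. Let $O_n$ be the weak interior of the set of prior profiles under which $\PP(D_n)\le1/n$ for every tie-breaking rule. It suffices to show that each $O_n$ is dense in both spaces of priors.

Indeed, $O_n$ is open in both spaces. Full support is a residual property in both, since giving positive mass to a fixed nonempty open set is an open and dense condition. Take a full-support profile that lies in $O_n$ for every $n$ and every task. The events $D_n$ increase with $n$, so they all have probability zero. Almost surely, then, every available task is performed infinitely often. Taking small balls shows that $\Lambda_\infty$ contains every state reached from it and that $S(\Lambda_\infty)\subseteq S_\infty$. By Proposition~\ref{prop:necessary}, the points of $\Lambda_\infty$ reach one another, since arbitrarily fine cycles pass near all of them. Propositions~\ref{prop:necessary} and~\ref{prop:hier} also give $S_\infty\subseteq S(\Lambda_\infty)$.

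Fix a task and $n$, and let $\alpha=1/(2n)$. Fix also $\gamma\in(0,\bar\gamma/2]$, a prior profile $\bar m$ with each $\bar m^i$ concentrated on $\{e^i\ge3\gamma\}$, and $H>0$. I construct a profile in $O_n$ of the form $m^i\propto H\bar m^i+\tilde m^i$, where the mass of $\tilde m^i$ is bounded independently of $H$.

This proves density. Such profiles approach $\bar m$ as $H\to\infty$. The profiles $\bar m$, over all $\gamma$, are weakly dense because $\{e^i>0\}$ is dense. In the space of densities, they are dense by truncation, because $\{e^i=0\}$ is null. In that space, replace $\tilde m^i$ by a weakly close measure that has a density and the same mass. The result still lies in the open set $O_n$.

\step{Step 2: Define plans and the associated priors.} Choose $\eps\in(0,1/2)$ such that $4\eps$ is less than the radius of $B$ and $\eps+\omega(4\eps)<\gamma/(2|\A|)$. A \emph{plan} is an $\eps$-path whose last step is taken from a state in $B$ and uses a profile in which $j$ plays $x$. Let $Z$ be the set of states at which some plan starts. Choose $M$ plans such that every point of $Z$ is within distance less than $\eps$ of the start of one of them.

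Let $L\ge2$ be an integer that bounds $\prod_k(1-\lambda_k)^{-1}$ for these plans, and let $R>2M/\alpha$ be an integer. Put $T_h=(2L)^{h-1}T_1$ for $h\le R+1$. The integer $T_1\ge n$ will be taken large after all the preceding quantities are fixed. Take $\kappa=\gamma$ and
\[
g(s)=\gamma\,\one\{s\le T_{R+1}\}+\gamma/\log s\le2\gamma .
\]

A \emph{design} $d$ is a list of at most $R$ of the $M$ plans, possibly empty. It determines the bonuses as follows. If its $h$th plan has steps $(b_k,\lambda_k)_{k<p}$, set $\tau_0=T_h$ and $\tau_{k+1}=\tau_k/(1-\lambda_k)$, so that $\tau_p\le T_{h+1}/2$. Set
\[
u^i_s=\gamma\one_{b^i_k}\qquad\text{if }s\in[\tau_k,\tau_{k+1})\text{ and }s>T_h+T_h/\log T_h .
\]
All other bonuses are zero. Let $m_{0,d}$ be the resulting layered measure. For each player, define also
\[
m_w=\sum_{s\ge t_0}e^{-c(s)-s^{3/4}}\sum_{\sigma\in\Delta_s}\sum_{x'\in\A^i}w_{s,\sigma,x'}\;\delta_{\theta(\sigma,g(s),g(s)\one_{x'})},
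\]
where all the weights $w$ are independent and uniform on $[0,1]$. This measure does not depend on the design. The prior of design $d$ is
\[
m_d=H\bar m+m_{0,d}+m_w .
\]
The mass of the last two terms is bounded independently of $H$, $T_1$, $d$, and $w$.

The measure $H\bar m+m_w$ is negligible at all sufficiently large $t$, uniformly in $T_1$ and $w$. For $H\bar m$, the integral in the definition is at most $He^{-3\gamma t}$, while $f_t(t)\le f_t(t_0)\le2\gamma t$. For $m_w$, it is at most $|\A|\sum_s(s+1)^{|\A|}\exp\{-f_t(s)-s^{3/4}\}$. Here the terms with $s\in W_t$ have $s\ge t/2$, and \eqref{eq:gap} bounds the rest. Take $T_1$ so large that Lemma~\ref{lem:steer} applies at all typical dates $t\ge T_1$, with $r(t)<\eps$ and $1/t<\eps$.

For a history at date $t$, a player, and two distinct actions $x',x''$, the unnormalized payoff difference is
\[
G_d=\int\bigl[U(x',\sigma_t,\theta)-U(x'',\sigma_t,\theta)\bigr]e^{-tE(\theta,\sigma_t)+\xi_t(\theta)}\,m_d(d\theta).
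\]
Consider the atoms of $m_w$ indexed by $(t,\sigma_t,x')$ and $(t,\sigma_t,x'')$. Their bracketed terms differ by $2g(t)$, so one of them is at least $g(t)$ in absolute value. Thus $G_d$ is an affine function of one uniform weight, with a slope of absolute value at least
\begin{equation}\label{eq:slope}
g(t)\exp\{-f_t(t)-t^{3/4}-\textstyle\sup_\theta|\xi_t(\theta)|\}.
\end{equation}
There are countably many histories, so for almost every $w$ no player is ever indifferent. Let $\PP_d$ be the resulting joint law of $w$ and play.

\step{Step 3: A plan succeeds when play starts near it.} Suppose $\sigma_{T_h}$ is within $\eps$ of the start $\rho_0$ of the $h$th plan, and all dates $t\ge T_h$ are typical. Call a date in $[T_h,\tau_p)$ \emph{clean} if its window lies in a single block $[\tau_k,\tau_{k+1})$ and above $T_h+T_h/\log T_h$. The number of other dates in this range is $O(T_h/\log T_h)$. For large $T_1$, every block contains a clean date.

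By induction, $a_t=b_k$ at each clean date $t$ in block $k$. Suppose this holds at the earlier clean dates. Following the plan exactly from $\sigma_{T_h}$ would give a state within $\eps$ of $\rho_k$ at $\tau_k$, by Lemma~\ref{lem:paths}(i). The state moves by at most $2\eps$ within a block. Rounding and the dates that are not clean contribute $O(1/\log T_h)$. Hence $\|\sigma_t-\rho_k\|\le4\eps$ for large $T_1$, and
\[
\ell(b_k,\sigma_t)+r(t)<2\eps+\omega(4\eps)<\gamma/|\A| .
\]
Lemma~\ref{lem:steer}(ii) gives $a_t=b_k$. At a clean date in the last block, the task is performed.

\step{Step 4: Adding a plan hardly affects earlier play.} Let $d$ have length $h<R$, let $d'$ add one plan to it, and write $T=T_{h+1}$. I claim that the total variation distance between the laws of play before date $T$ under $\PP_d$ and $\PP_{d'}$ tends to zero as $T_1\to\infty$.

Call a history at a date $t<T$ \emph{regular} if all $|X^i_t(a,y)|\le T^{2/3}$. By \eqref{eq:azuma}, all histories before $T$ are regular with probability tending to one. The two priors differ only in the layers $s>T+T/\log T$. For these layers and $t<T$,
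\[
f_t(s)-f_t(t)=\sum_{v=t}^{s-1}(v-t)d_v\ge\sum_{v=T}^{s-1}(v-T)d_v=f_T(s)-f_T(T)\ge s^{0.9}.
\]
At a regular history, $|\xi_t|\le C_0T^{2/3}$. Summing over these layers gives, for large $T_1$,
\[
|G_d-G_{d'}|\le\exp\{-f_t(t)-T^{0.85}\}.
\]
Since $g(t)\ge\gamma$, \eqref{eq:slope} shows that the probability, over $w$, that $|G_d|$ is at most this bound does not exceed
\[
(2/\gamma)\exp\{-T^{0.85}+T^{3/4}+C_0T^{2/3}\}.
\]
The quantities $G_d$ and $G_{d'}$ depend on the history only through the counts $n_t(a,y)$. The number of count vectors with $t<T$ is polynomial in $T$. By a union bound, with probability tending to one over $w$, $G_d$ and $G_{d'}$ have the same sign for all players, all pairs of actions, and all regular histories. For such $w$, the two processes make the same choices as long as the history is regular. Coupling their consequences proves the claim.

\step{Step 5: Choose the design.} For $d$ of length $h$, let $p(d)$ be the $\PP_d$-probability that the task is performed at some date in $[T_1,T_{h+1})$. Let $F_d$ be the event that it is not performed at any such date and that $\sigma_{T_{h+1}}\in Z$. I claim that $\PP_d(F_d)<\alpha$ for some design. This is trivial if $Z$ is empty. Otherwise, take $T_1$ so large that the distance in Step 4, and the probability of an atypical date $t\ge T_1$, are both at most $\alpha/(4M)$.

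Suppose $h<R$ and $\PP_d(F_d)\ge\alpha$. Then for one of the $M$ plans, with probability at least $\alpha/M$, $F_d$ occurs and $\sigma_{T_{h+1}}$ is within $\eps$ of the start of that plan. Let $d'$ add this plan to $d$. Steps 3 and 4 give
\[
p(d')\ge p(d)+\frac{\alpha}{M}-\frac{2\alpha}{4M}=p(d)+\frac{\alpha}{2M}.
\]
Starting from the empty design, this cannot happen $R$ times. Hence some design $d$, of length $h<R$, has $\PP_d(F_d)<\alpha$. Fix weights $w$ for which there are no ties and the conditional probability of $F_d$ is less than $\alpha$. Call the resulting normalized prior profile $m^*$, and let $T=T_{h+1}$.

\step{Step 6: The bound holds on a neighborhood of $m^*$.} All bonuses in $m_{0,d}$ with $s>T/2$ are zero. By Lemma~\ref{lem:steer}(i), under $m^*$ we have $\ell(a_t,\sigma_t)\le\eps$ at every typical date $t\ge T$.

Since $g(s)\to0$ and the sets $\Delta_s$ become dense, the supports of $m^*$ contain the best-fit sets. Lemma~\ref{lem:berk} gives a neighborhood of $m^*$ and a date $T'\ge T$ from which losses at typical dates are at most $\eps$ throughout the neighborhood. There are finitely many histories before $T'$. At each of them the optimal profile under $m^*$ is unique, and payoffs are weakly continuous in the prior. Shrink the neighborhood so that these optimal profiles do not change.

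Take any prior in this neighborhood. Then $\PP(F_d)<\alpha$, and with probability greater than $1-\alpha$ all dates $t\ge T$ are typical. On the latter event, every stretch of play from date $T$ on is an $\eps$-path.

Suppose in addition that the task is available, with witnesses $\sigma$ and $\sigma'$. Then $\sigma_T\in Z$. To construct a plan from $\sigma_T$, follow actual play until it is very near $\sigma$. Next, apply the steps of a very fine path from near $\sigma$ to near $\sigma'$, using Lemma~\ref{lem:paths}(i). Finally, take one step with a profile that is optimal at $\sigma'$ and in which $j$ plays $x$.

Thus $D_n$ implies either $F_d$ or an atypical date $t\ge T$. Hence $\PP(D_n)<2\alpha=1/n$ on the neighborhood, and $m^*\in O_n$. This proves part (i).

\step{Step 7: Cyclically stable sets retain play.} Given $\Lambda$ and $\eta$, take $\eps$ from Lemma~\ref{lem:paths}(iii). Apply Lemma~\ref{lem:berk} to any full-support profile to obtain a neighborhood and a date $T$. Choose $t_0\ge\max\{T,1/\eps\}$ so large that all dates $t\ge t_0$ are typical with probability greater than $1-\alpha$, and so that initial counts can be chosen with $\sigma_{t_0}$ within $\eps$ of $\Lambda$. If all dates are typical, every initial stretch of play is an $\eps$-path starting within $\eps$ of $\Lambda$. Play therefore stays within $\eta$ of $\Lambda$. \qed

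\subsection{Proof of Theorem~\ref{thm:all}}

Statement (iii) implies (ii), and Proposition~\ref{prop:necessary} shows that (ii) implies (i). The proof that (i) implies (iii) has three steps.

\step{Step 1: Construct a target path.} Fix $\sigma^*\in\Lambda$. For each $n\ge2$, choose a $1/n$-cycle as in the definition of cyclical justification, and rotate it to start within $1/n$ of $\sigma^*$. Stage $n$ consists of finitely many repetitions of this cycle. Concatenating the stages gives a sequence $(\rho_k,b_k,\lambda_k)_{k\ge0}$. Let $T_0=1$ and $T_{k+1}=T_k/(1-\lambda_k)$. Repeat the $n$th cycle so often that $T_k$ at least doubles during stage $n$, and so that at the end of the stage $\log T_k\ge\lambda^{-2}$ for every weight $\lambda$ of the next cycle. After the first stage, block $k$ has length
\begin{equation}\label{eq:block}
T_{k+1}-T_k\ge T_k/\sqrt{\log T_k}.
\end{equation}

For real $v\ge0$, let $z(v)=b_k$ on $[T_k,T_{k+1})$ and $z(v)=b_0$ on $[0,1)$. Let $\bar\tau(v)=v^{-1}\int_0^v\delta_{z(v')}\,dv'$. Then
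\[
\bar\tau(T_{k+1})=(1-\lambda_k)\bar\tau(T_k)+\lambda_k\delta_{b_k}.
\]
The distance $\|\bar\tau(T_k)-\rho_k\|$ decreases within each stage and is at least halved over the stage. It rises by at most $2/n$ in passing from stage $n$ to stage $n+1$. It therefore tends to zero.

For integer dates, put $z_t=z(t)$ and $\tau_t=t^{-1}\sum_{s<t}\delta_{z_s}$. By \eqref{eq:block}, the interval $[t,2t]$ contains $O(\sqrt{\log t})$ endpoints of blocks, so $\tau_t-\bar\tau(t)\to0$. Within block $k$, $\bar\tau$ moves by at most $2\lambda_k\to0$. Hence $\tau_t-\rho_k\to0$ for $t$ in block $k$. It follows that the limit set of $(\tau_t)$ is $\Lambda$, that $\ell(z_t,\tau_t)\to0$, and that $z_t\in S$ for all $t$.

Call $t\ge3$ \emph{clean} if $z_s=z_t$ whenever $|s-t|\le t/\log t$. The number of dates in $[t,2t]$ that are not clean is $O(t/\sqrt{\log t})$. Therefore
\[
\chi(t):=\frac2t\,\#\{s<t:s\text{ is not clean}\}\to0 .
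\]
By \eqref{eq:block}, every late block contains a clean date. So each $x\in S^i$ equals $z^i_t$ at infinitely many clean dates.

\step{Step 2: Construct the priors.} Take $\kappa=1$, and for $t\ge t_1$ let
\[
b(t)=r(t)+\max\bigl\{\ell(z_s,\sigma):|s-t|\le t/\log t,\ \|\sigma-\tau_t\|\le\chi(t)\bigr\}.
\]
Over this range of $s$ we have $\|\tau_s-\tau_t\|=O(1/\log t)$, so $b(t)\to0$. For $s\ge2t_1$, define
\[
g(s)=\frac1{\log s}+|\A|\sup_{t\ge s/2}b(t),\qquad u^i_s=g(s)\one_{z^i_s}.
\]
Choose $t_0\ge2t_1$ so large that $g(t_0)\le\bar\gamma$ and all dates $t\ge t_0$ are typical with probability greater than $1-\alpha$. Set $N_{t_0}=t_0\tau_{t_0}$, and let $m_0$ be each player's layered measure for this schedule.

To obtain full support, choose a sequence $(\theta_k)_{k\ge1}$ that is dense in $\Theta$ and has $e(\theta_k)>0$. Since $f_t(t)\le tg(s)+c(s)$ for every $s$, and $g(s)\to0$, we have $f_t(t)=o(t)$. The weights
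\[
w_k=2^{-k}\min\Bigl\{1,\ \inf_{t\ge t_0}\exp\{t\,e(\theta_k)-f_t(t)-t^{0.7}\}\Bigr\}
\]
are therefore positive. The measure $m_1=\sum_kw_k\delta_{\theta_k}$ has full support and is negligible at every $t\ge t_0$. Give the player the prior $m_0+m_1$, normalized.

\step{Step 3: Play follows the target.} Suppose all dates $t\ge t_0$ are typical. I show by induction that $a^i_t\in\{z^i_s:s\in W_t\}$ for every $i$ and $t\ge t_0$. If this holds before $t$, then play has agreed with the target at all earlier clean dates, so $\|\sigma_t-\tau_t\|\le\chi(t)$. Every $s\in W_t$ satisfies $t\ge s/2$. Hence
\[
\ell^i(z^i_s,\sigma_t)+r(t)\le b(t)<\min_{s'\in W_t}g(s')/|\A| ,
\]
and Lemma~\ref{lem:steer}(ii) completes the induction.

It follows that $\sigma_t-\tau_t\to0$, so $\Lambda_\infty=\Lambda$. Each player $i$ uses only actions in $S^i$, and she uses each of them at infinitely many clean dates. Thus $S_\infty=S$. This happens with probability greater than $1-\alpha$, whatever the tie-breaking rule. \qed

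\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bena\"im, M., and M. W. Hirsch (1996). Asymptotic pseudotrajectories and chain recurrent flows, with applications. \emph{Journal of Dynamics and Differential Equations} 8.
\item Bena\"im, M., J. Hofbauer, and S. Sorin (2005). Stochastic approximations and differential inclusions. \emph{SIAM Journal on Control and Optimization} 44.
\item Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics} 37.
\item Bohren, J. A., and D. N. Hauser (2021). Learning with heterogeneous misspecified models: Characterization and robustness. \emph{Econometrica} 89.
\item Bonatti, C., and S. Crovisier (2004). R\'ecurrence et g\'en\'ericit\'e. \emph{Inventiones Mathematicae} 158.
\item Conley, C. (1978). \emph{Isolated Invariant Sets and the Morse Index}. American Mathematical Society.
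\item Esponda, I., and D. Pouzo (2016). Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84.
\item Esponda, I., and D. Pouzo (2025). Berk--Nash rationalizability. arXiv preprint.
\item Esponda, I., D. Pouzo, and Y. Yamamoto (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{Journal of Economic Theory} 195.
\item Faure, M., and G. Roth (2010). Stochastic approximations of set-valued dynamical systems: Convergence with positive probability to an attractor. \emph{Mathematics of Operations Research} 35.
\item Freedman, D. A. (1965). On the asymptotic behavior of Bayes estimates in the discrete case II. \emph{Annals of Mathematical Statistics} 36.
\item Frick, M., R. Iijima, and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. \emph{Review of Economic Studies} 90.
\item Fudenberg, D., and K. He (2026). Patient learning in endogenous environments. arXiv:2611.37896.
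\item Fudenberg, D., and D. M. Kreps (1993). Learning mixed equilibria. \emph{Games and Economic Behavior} 5.
\item Fudenberg, D., G. Lanzani, and P. Strack (2021). Limit points of endogenous misspecified learning. \emph{Econometrica} 89.
\item Fudenberg, D., G. Romanyuk, and P. Strack (2017). Active learning with a misspecified prior. \emph{Theoretical Economics} 12.
\item Gilboa, I., and A. Matsui (1991). Social stability and equilibrium. \emph{Econometrica} 59.
\item Heidhues, P., B. K\H{o}szegi, and P. Strack (2018). Unrealistic expectations and misguided learning. \emph{Econometrica} 86.
\item Heidhues, P., B. K\H{o}szegi, and P. Strack (2021). Convergence in models of misspecified learning. \emph{Theoretical Economics} 16.
\item Jin, D. J. (2026). Singular equilibrium and selection of narratives. arXiv:2610.11615.
\item Noguchi, Y. (2015). Bayesian learning, smooth approximate optimal behavior, and convergence to $\eps$-Nash equilibrium. \emph{Econometrica} 83.
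\item Papadimitriou, C., and G. Piliouras (2019). Game dynamics as the meaning of a game. \emph{ACM SIGecom Exchanges} 16.
\item Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Annals of Probability} 18.
\item Weinstein, J., and M. Yildiz (2007). A structure theorem for rationalizability with application to robust predictions of refinements. \emph{Econometrica} 75.
\end{list}

\end{document}
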